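\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\hh}{\mathfrak h}

\title[Homogeneous, but not transitive groups in ZFC]
{On $\omega$-homogeneous, but not $\omega$-transitive permutation groups in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E05, 20B07}
\keywords{permutation group, homogeneous, transitive, ultrafilter, ladder system}

\begin{document}

\begin{abstract}
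A permutation group on an uncountable set is \emph{$\omega$-homogeneous} iff it
has a single orbit on the countably infinite subsets, and
\emph{$\omega$-transitive} iff it has a single orbit on the injective
$\omega$-sequences.

Shelah and Soukup obtained $\omega$-homogeneous, but not $\omega$-transitive
groups on a cardinal $\lambda$ in three cases: for $\lambda<\omega_\omega$, under
square principles and assumptions on cardinal arithmetic, and in Cohen extensions.
We replace their arguments by one short construction, which works in ZFC for every
infinite $\lambda$. This settles the case $\kappa=\omega$ of a question of
P.~M.~Neumann.

We also give short proofs of their results on $\kappa$-homogeneous groups for
$\kappa>\omega$, and remove the assumption $V=L$ from their result on successor
cardinals.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa\le\lambda$ be infinite cardinals and let $G$ be a subgroup of the
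symmetric group $\operatorname{S}(\lambda)$. Call a set
$X\in[\lambda]^{\le\kappa}$ \emph{admissible} iff $|\lambda\setminus X|=\lambda$.
The group $G$ is
\begin{itemize}
\item \emph{$\kappa$-homogeneous} iff the admissible sets of size $\kappa$ form a
single orbit;
\item \emph{$\kappa$-transitive} iff every bijection between admissible sets
extends to an element of $G$;
\item \emph{$\kappa$-intransitive} iff some bijection $y$ between admissible sets
satisfies $|y\setminus\bigcup H|=\kappa$ for every finite $H\subseteq G$.
\end{itemize}
The third property, taken from \cite{SS}, is a strong negation of the second.

P.~M.~Neumann \cite[Question 3]{N} asked whether a group on $\lambda$ can be
$\kappa$-homogeneous without being $\kappa$-transitive. The main theorem of Shelah
and Soukup \cite{SS} gives an $\omega$-homogeneous and $\omega$-intransitive group
on $\lambda$ in each of the following cases:
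\begin{enumerate}[(i)]
\item $\lambda<\omega_\omega$;
\item $\lambda>2^\omega$, and every singular $\mu\le\lambda$ of countable
cofinality satisfies $\Box_\mu$ and $\mu^\omega=\mu^+$;
\item the universe is an extension by a suitable number of Cohen reals.
\end{enumerate}
For (i) and (ii) they derive coherent orderings of countable sets from the splendid
spaces of Juh\'asz, Nagy and Weiss \cite{JNW}. For (iii) they use an iterated
forcing, an analysis of terms in generic permutations, and a stepping-up lemma. We
know of no other proof.

In Section 2 we show that none of these assumptions is needed (Theorem
\ref{tm:main}). Our group consists of the permutations which preserve a
$2$-colouring of ultrafilters. We construct the colouring on $\omega$ and make it
invariant under one infinite-to-one map. Thanks to this invariance, an arbitrary
ladder system carries it to $\lambda$, and no coherence between the ladders is
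required. The proof quotes only the basic properties of the distributivity number
$\hh$.

Section 3 is a supplement, not used in the proof of the main theorem. There we
reprove the results of \cite{SS} for uncountable $\kappa$ (Theorems
\ref{tm:successor} and \ref{tm:small}). We do not settle Neumann's question for
arbitrary uncountable $\kappa<\lambda$.

\medskip

Functions are sets of pairs and are composed as partial functions; $f[X]$ means
$f[X\cap\dom f]$. All our groups come from the following routine observation.

\begin{definition}
Let $\Gamma$ be a family of injective functions $f\subseteq\lambda\times\lambda$ of
size at most $\kappa$. We call $\Gamma$ a \emph{$\kappa$-pseudogroup} iff it
contains every such function which is an identity map or has size $<\kappa$, and it
is closed under inverses, compositions (hence restrictions), and those finite
unions which are injective functions. We write $X\preceq Y$ iff some $f\in\Gamma$
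has $\dom f=X$ and $\ran f\subseteq Y$.
\end{definition}

\begin{lemma}\label{lm:group}
Assume that $\Gamma$ is a $\kappa$-pseudogroup such that
\begin{enumerate}[(1)]
\item $X\preceq\kappa\preceq Y$ for all $X\in[\lambda]^\kappa$ and
$Y\in[\kappa]^\kappa$,
\item some injection $y\subseteq\lambda\times\lambda$ of size $\kappa$ is not in
$\Gamma$.
\end{enumerate}
Then the group
$G=\{g\in\operatorname{S}(\lambda): g\restriction X\in\Gamma
\text{ for all }X\in[\lambda]^\kappa\}$
is $\kappa$-homogeneous and $\kappa$-intransitive.
\end{lemma}

\begin{proof}
Let $X,Y\in[\lambda]^\kappa$. If $f\in\Gamma$ maps $Y$ into $\kappa$, then
$X\preceq\kappa\preceq f[Y]\preceq Y$. Likewise $Y\preceq X$. The Cantor--Bernstein
bijection is the union of a restriction of one injection and a restriction of the
inverse of the other, so $\Gamma$ contains a bijection $X\to Y$. If $X$ and $Y$ are
admissible, take $A\supseteq X\cup Y$ with
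$|A\setminus X|=|A\setminus Y|=\kappa$. Bijections $X\to Y$ and
$A\setminus X\to A\setminus Y$ from $\Gamma$, together with the identity outside
$A$, form an element of $G$.

Cut $y$ into two parts of size $\kappa$. One of them, $y'$, is not in $\Gamma$, and
its domain and range are admissible. For $h\in G$ we have $y'\cap h\in\Gamma$. So
$|y'\setminus\bigcup H|<\kappa$ for a finite $H\subseteq G$ would give
$y'\in\Gamma$.
\end{proof}

Let $\Ult_\kappa(\lambda)$ be the set of ultrafilters on $\lambda$ whose smallest
members have size $\kappa$, and let $\omega^*=\Ult_\omega(\omega)$. We identify an
ultrafilter on a subset of $\lambda$ with the one it generates on $\lambda$. The
image $f(W)=\{X:f^{-1}[X]\in W\}$ is defined iff $\dom f\in W$.

Given $c:\Ult_\kappa(\lambda)\to2$, an injection $f\subseteq\lambda\times\lambda$
is \emph{$c$-preserving} iff $c(f(W))=c(W)$ whenever
$\dom f\in W\in\Ult_\kappa(\lambda)$. The $c$-preserving injections of size at most
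$\kappa$ form a $\kappa$-pseudogroup $\Gamma_c$. (For unions, note that an
ultrafilter containing a finite union contains one of its terms.)

\section{$\omega$-homogeneous but not $\omega$-transitive groups on every cardinal}

\begin{theorem}\label{tm:main}
Every infinite cardinal $\lambda$ carries a permutation group which is
$\omega$-homogeneous and $\omega$-intransitive.
\end{theorem}

Fix $p:\omega\to\omega$ such that $p^{-1}\{n\}$ is infinite for every $n$.

\begin{lemma}[Key lemma]\label{lm:key}
There is a colouring $c:\omega^*\to2$ such that
\begin{enumerate}[({K}1)]
\item $c(p(W))=c(W)$ whenever $W$ and $p(W)$ are in $\omega^*$,
\item for each $Y\in[\omega]^\omega$ there is a $c$-preserving injection
$\omega\to Y$,
\item some permutation of $\omega$ is not $c$-preserving.
\end{enumerate}
\end{lemma}

We first derive the theorem from this lemma.

\begin{proof}[Proof of Theorem \ref{tm:main}]
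For each ordinal $\delta\le\lambda$ of cofinality $\omega$ fix a cofinal sequence
$0=\delta_0<\delta_1<\cdots$, taking $\delta_n=n$ if $\delta=\omega$. Let
$p_\delta:\delta\to\omega$ have the value $n$ on $[\delta_n,\delta_{n+1})$.

Given $W\in\Ult_\omega(\lambda)$, let $\delta$ be the least ordinal with
$\delta\in W$. Since $W$ is non-principal and has a countable member,
$\cf(\delta)=\omega$. By minimality, $p_\delta(W)\in\omega^*$. Put
\[
c(W)=c(p_\delta(W)).
\]
This extends the colouring of the Key lemma, as $p_\omega$ is the identity. We
apply Lemma \ref{lm:group} to $\Gamma_c$. By (K2) and (K3), it only remains to
prove that $A\preceq\omega$ for all countable $A\subseteq\lambda$. We do so for
$A\subseteq\delta$ by induction on $\delta\le\lambda$.

The cases $\delta=0$ and $\cf(\delta)>\omega$ are trivial. If $\delta=\gamma+1$,
then $A\cap\gamma\preceq\omega\preceq\omega\setminus\{0\}$, and we can send
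$\gamma$ to $0$.

Let $\cf(\delta)=\omega$ and $A_n=A\cap[\delta_n,\delta_{n+1})$. The inductive
hypothesis and (K2) give $c$-preserving injections $e_n:A_n\to p^{-1}\{n\}$. Their
union $e:A\to\omega$ is injective and $p\circ e=p_\delta\restriction A$. Let
$A\in W\in\Ult_\omega(\lambda)$. If some $A_n$ is in $W$, then
$c(e(W))=c(e_n(W))=c(W)$. Otherwise $\delta$ is the least ordinal in $W$, so by
(K1)
\[
c(e(W))=c(p(e(W)))=c(p_\delta(W))=c(W).\qedhere
\]
\end{proof}

For the proof of the Key lemma we recall some standard notions. We write
$A\subseteq^*B$ iff $A\setminus B$ is finite, and say that $A$ \emph{meets} $B$ iff
$A\cap B$ is \emph{infinite}. A family $\mc D\subseteq[\omega]^\omega$ is
\emph{dense open} iff it is $\subseteq^*$-downward closed in $[\omega]^\omega$ and
every infinite subset of $\omega$ has a subset in $\mc D$. The least number of
dense open families with empty intersection is denoted by $\hh$. This cardinal is
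regular and uncountable, and the intersection of fewer than $\hh$ dense open
families is dense open (see \cite{BPS} or \cite[Section 6]{B}).

The next lemma and its proof are extracted from the base matrix theorem of Balcar,
Pelant and Simon \cite{BPS}.

\begin{lemma}\label{lm:tree}
There is $T\subseteq[\omega]^\omega$ with the following property. If
$T'\subseteq T$, $|T'|<2^\omega$ and $Y\in[\omega]^\omega$, then some
$t\in T\setminus T'$ meets $Y$ and meets fewer than $\hh$ members of $T'$.
\end{lemma}

\begin{proof}
Take dense open families $\mc D_\xi$, $\xi<\hh$, with empty intersection.
Recursively choose maximal almost disjoint families $T_\xi\subseteq\mc D_\xi$ such
that, for $\eta<\xi$, each member of $T_\xi$ is almost contained in a member of
$T_\eta$. This is possible because each step imposes fewer than $\hh$ dense open
conditions. Let $T=\bigcup_{\xi<\hh}T_\xi$.

Every infinite set meets two members of some $T_\xi$: otherwise it would be almost
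contained in a member of each $T_\xi$, and so lie in each $\mc D_\xi$. Hence we can
find infinite sets $Y_s$, $s\in2^{<\omega}$, such that $Y_\emptyset=Y$, and
$Y_{s0},Y_{s1}$ are the intersections of $Y_s$ with two different members of some
$T_{\xi_s}$. Fix $\xi<\hh$ above all the $\xi_s$. For each $x:\omega\to2$ pick
$t_x\in T_\xi$ which meets a pseudo-intersection of the sets
$Y_{x\restriction n}$. No member of $T_\xi$ meets both $Y_{s0}$ and $Y_{s1}$, so
the $t_x$ are distinct, and thus almost disjoint.

As $|T'|<2^\omega$, some $t=t_x$ almost contains no member of $T'$. So a member of
$T'$ which meets $t$ lies in $T_\eta$ for some $\eta<\xi$, and each such $T_\eta$
has only one member meeting $t$.
\end{proof}

\begin{proof}[Proof of the Key lemma]
Take two disjoint infinite subsets of $p^{-1}\{0\}$, a permutation $y$ of $\omega$
which interchanges them, and $U\in\omega^*$ containing one of them. Let $U'=y(U)$.
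Then $U\ne U'$, and $p(U)$ and $p(U')$ are principal.

We will construct partial functions from $\omega$ to $\omega$, called
\emph{moves}, and colour an ultrafilter according to whether it can be moved to
$U$. Let $[\omega]^\omega=\{Y_\alpha:\alpha<2^\omega\}$, and let $T$ be as in Lemma
\ref{lm:tree}. We start with the single move $p$. At stage $\alpha<2^\omega$ we add
fewer than $\hh$, and at most $|\alpha|+\omega$, new moves. Each new move $m$ gets
a \emph{tag} $t(m)\in T$, not used at any earlier stage, such that
\[
\dom m\subseteq^*t(m)\quad\text{and}\quad\dom m\notin U\cup U'.
\]

Consider stage $\alpha$. There are at most $|\alpha|+\omega<2^\omega$ old moves,
including $p$. Let $T'$ be the set of tags used so far. Call $B\in[\omega]^\omega$
\emph{thin} iff $B\notin U\cup U'$ and $B\subseteq^*t$ for some
$t\in T\setminus T'$ which meets fewer than $\hh$ members of $T'$. The thin sets
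form a dense open family, by Lemma \ref{lm:tree} and because one of any three
disjoint sets is outside $U\cup U'$. Each tag belongs to fewer than $\hh$ moves, so
a thin set meets the domains of fewer than $\hh$ old moves.

A \emph{word} is a finite sequence of old moves. We use the same letter for its
composition, the empty word being $\id_\omega$. A word $d$ is \emph{alive on $R$}
iff $d[R]$ is infinite.

\begin{claim}\label{cl:R}
There is an infinite $R\subseteq Y_\alpha$ such that
\begin{enumerate}[(a)]
\item fewer than $\hh$ words are alive on $R$, and $d[R]$ is thin for each such
word $d$;
\item for any words $d,e$, only finitely many $k$ satisfy $k=d(x)=e(x')$ for some
distinct $x,x'\in R$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
For each word $d$, the family
\[
\mc E_d=\{R\in[\omega]^\omega:d[R]\text{ is finite or thin}\}
\]
is dense open: if $d[R]$ is infinite, pass to $R\cap d^{-1}[B]$ for a thin
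$B\subseteq d[R]$. Let $\mc F_n$ be the intersection of the $\mc E_d$ over all
words $d$ of length $<n$, with $\mc F_0=[\omega]^\omega$. We show by induction that
$\mc F_n$ is dense open, and that fewer than $\hh$ words of length $n$ are alive on
any $R\in\mc F_n$. This is clear for $n=0$. Assume it for $n$. Any $R\in\mc F_n$
has a subset which lies in $\mc E_d$ for all words $d$ of length $n$ alive on $R$,
and this subset is in $\mc F_{n+1}$. If $R\in\mc F_{n+1}$ and a word $m\circ d$ of
length $n+1$ is alive on $R$, then so is $d$, and the thin set $d[R]$ meets the
domain of the move $m$. This leaves fewer than $\hh$ possibilities.

Take $R_0\subseteq Y_\alpha$ in $\bigcap_n\mc F_n$. All infinite subsets of $R_0$
satisfy (a). For (b) only the words alive on $R_0$ matter, so it suffices to check
that (b) is a dense open condition for a single pair $d,e$. It is clearly open. Let
$Y$ be infinite. If $d$ or $e$ is constant on an infinite subset of $Y$, that
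subset works. Otherwise, for each $x\in Y$ only finitely many $x'\in Y$ satisfy
$d(x)=e(x')$ or $e(x)=d(x')$, so we can recursively choose an infinite subset of
$Y$ with no such pair of distinct points.
\end{proof}

Fix a bijection $r:R\to\omega$. For each word $d$ alive on $R$ add the move
\[
m_d:d[R]\to\omega,\qquad m_d(k)=r\bigl(\min\{x\in R:d(x)=k\}\bigr),
\]
and tag it with a witness to the thinness of $d[R]$. This meets the requirements of
stage $\alpha$. Note that the empty word gives the move $r$. Moreover, for every
word $d$,
\begin{equation}\tag{$*$}\label{eq:star}
\text{if $R\in Z\in\omega^*$ and $d(Z)\in\omega^*$, then $m_d(d(Z))=r(Z)$.}
\end{equation}
Indeed, $d$ is alive on $R$ because $d[R]\in d(Z)$. By (b) with $e=d$, there is a
finite $F$ such that $m_d\circ d$ and $r$ agree on
$R\cap d^{-1}[\omega\setminus F]$, and this set is in $Z$.

When all stages are completed, write $W\to V$ iff $W,V\in\omega^*$ and $V=m(W)$ for
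some move $m$. We finish with a confluence argument of the familiar Church--Rosser
kind.

\begin{claim}\label{cl:confluent}
If $W\to V$ and $W\to V'$, then $V=V'$ or $V\to V'$ or $V'\to V$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $V=m(W)$ and $V'=m'(W)$ with $m\neq m'$. If $m$ and $m'$ were added at the same
stage, then by (b) they agree at all but finitely many points of their common
domain, so $V=V'$. Otherwise we may assume that $m=m_d$ was added at a stage at
which $m'$ was old. With $R$ and $r$ from that stage, let $Z=r^{-1}(V)$. Since
$d\circ r^{-1}\circ m_d$ is the identity on $d[R]$, we have $d(Z)=W$. So the word
$e=m'\circ d$ satisfies $e(Z)=V'$, and \eqref{eq:star} gives $m_e(V')=r(Z)=V$.
\end{proof}

Let $c(W)=1$ iff there is a path $W=W_0\to W_1\to\dots\to W_n=U$ with $n\ge0$. No
arrow leaves $U$ or $U'$. Hence $c(U)=1$ and $c(U')=0$, which gives (K3).

We check that $W\to V$ implies $c(W)=c(V)$. If $c(V)=1$, then clearly $c(W)=1$. For
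the converse we use induction on the length $n$ of a path from $W$ to $U$. As an
arrow leaves $W$, we have $n>0$. Apply Claim \ref{cl:confluent} to $V$ and $W_1$.
If $V=W_1$ or $V\to W_1$, then $c(V)=1$ by definition. If $W_1\to V$, then $c(V)=1$
by the inductive hypothesis.

Since $p$ is a move, (K1) holds. The bijection $r$ of stage $\alpha$ is also a
move, so $r^{-1}:\omega\to Y_\alpha$ is $c$-preserving. This proves (K2).
\end{proof}

\section{$\kappa$-homogeneous but not $\kappa$-transitive groups for uncountable
$\kappa$}

The following statement is obtained in \cite{SS} from $V=L$. The sequence in our
proof is a variant of the nice families of \cite{SS}. The functions $e_j$ are the
analogue for $\kappa$ of Koszmider's coherent finite-to-one functions \cite{K}; see
also \cite{CD}.

\begin{theorem}\label{tm:successor}
If $\mu$ is an infinite cardinal, $\kappa=\mu^+$ and $n<\omega$, then
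$\lambda=\kappa^{+n}$ carries a $\kappa$-homogeneous and $\kappa$-intransitive
permutation group.
\end{theorem}

\begin{proof}
First we find a sequence $\langle A_j:j<\theta\rangle$, cofinal in
$[\lambda]^\kappa$, and sets $I_j\in[j]^{\le\kappa}$ such that
\begin{equation}\tag{$\dagger$}\label{eq:cover}
\text{for all $i<j$ there is $k\in I_j$ with $A_i\cap A_j\subseteq A_k$.}
\end{equation}
For $n=0$ take the single set $\kappa$. To pass from $n$ to $n+1$, copy the
sequence onto each ordinal $\alpha\in[\kappa^{+n},\kappa^{+(n+1)})$ and concatenate
the copies. If $A_j$ is in the copy on $\beta$, there are at most $\kappa$
different sets $A_j\cap\alpha$ with $\kappa^{+n}\le\alpha<\beta$. Cover each of
them by a term of an earlier copy, and add the indices of these terms to $I_j$.

Next we define $e_j:A_j\to\kappa$, with fibres of size at most $\mu$, such that any
two of these functions \emph{cohere}: they differ at no more than $\mu$ points of
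their common domain. Enumerate $I_j$ as $\{k_\xi:\xi<\nu\}$ with $\nu\le\kappa$. For
$x\in A_j$ put $e_j(x)=\max(\xi,e_{k_\xi}(x))$, where $\xi$ is least with
$x\in A_{k_\xi}$. On the points with no such $\xi$ let $e_j$ be injective. The
fibres then have size at most $\mu$. Given $\zeta<\nu$, all but at most $\mu$
points $x\in A_j\cap A_{k_\zeta}$ satisfy $e_{k_\xi}(x)=e_{k_\zeta}(x)\ge\zeta$ for
every $\xi\le\zeta$ with $x\in A_{k_\xi}$. So $e_j$ coheres with each
$e_{k_\zeta}$, and by \eqref{eq:cover} with each $e_i$, $i<j$.

Order each fibre of $e_j$ in type at most $\mu$, and arrange the fibres by their
values. This gives an ordering $<_j$ of $A_j$ of type $\kappa$. Let
$\gamma=\sup\{\mu,\mu\cdot\mu,\mu\cdot\mu\cdot\mu,\dots\}<\kappa$ (ordinal
products), and call $S\subseteq A_j$ \emph{$j$-short} iff $\tp(S,<_j)<\gamma$. As
$\gamma$ is indecomposable, the $j$-short sets form an ideal. Since
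\[
\tp e_j[S]\le\tp(S,<_j)\le\mu\cdot\tp e_j[S],
\]
$S$ is $j$-short iff $\tp e_j[S]<\gamma$.

Put an injection $f$ into $\Gamma$ iff there are $j$ with
$f\subseteq A_j\times A_j$ and a set $Z$ of size at most $\mu$ such that every
$S\subseteq\dom f\setminus Z$ is $j$-short exactly when $f[S]$ is. By coherence,
any $j$ with $f\subseteq A_j\times A_j$ can be used here. So $\Gamma$ is a
$\kappa$-pseudogroup.

Any $X,Y\in[\lambda]^\kappa$ lie in a common $A_j$, and the $<_j$-increasing
bijection $X\to Y$ is in $\Gamma$. Finally, cut $(A_0,<_0)$ into $\kappa$ intervals
of type $\gamma$, and let $y$ map the initial segment of type $\mu$ of each
interval bijectively onto that interval. A set of size at most $\mu$ misses one of
the intervals, so $y\notin\Gamma$. Lemma \ref{lm:group} applies.
\end{proof}

We close with the general criterion of \cite[Section 3]{SS}. The reduction to
$\kappa^+$ isomorphism types is theirs. Keeping two ultrafilters apart replaces
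their analysis of terms.

\begin{theorem}\label{tm:small}
Assume that $2^\kappa=\kappa^+$, and that some cofinal family
$\mc A\subseteq[\lambda]^\kappa$ satisfies $|\{A\cap B:B\in\mc A\}|\le\kappa$ for
all $A\in\mc A$. Then $\lambda$ carries a $\kappa$-homogeneous and
$\kappa$-intransitive permutation group.
\end{theorem}

\begin{proof}
Replace each $A\in\mc A$ by $A\cup\kappa$ and close the family under finite
intersections. The hypothesis is preserved. A \emph{similarity} is an order
isomorphism $\rho:A\to B$ between members of $\mc A$ such that, for $C\subseteq A$,
we have $C\in\mc A$ iff $\rho[C]\in\mc A$. Similarities fix $\kappa$ pointwise and
are closed under inverses and compositions. There are at most $2^\kappa$ similarity
classes. Let $\langle A_\alpha,Y_\alpha\rangle$, $\alpha<\kappa^+$, list all pairs
consisting of the chosen representative of a class and a member of
$[\kappa]^\kappa$. Fix $U\in\Ult_\kappa(\kappa)$ and
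$y\in\operatorname{S}(\kappa)$ with $U'=y(U)\ne U$.

We recursively choose bijections $f_\alpha:A_\alpha\to R_\alpha\subseteq Y_\alpha$.
Consider the maps $f_\beta^{\pm1}$ for $\beta<\alpha$, and the similarities whose
domain and range are each contained in some $A_\beta$ with $\beta\le\alpha$. Let
$\mc H_\alpha=\{h_\zeta:\zeta<\kappa\}$ consist of their finite compositions,
including the identity. Choose distinct points $x_\xi\in Y_\alpha$, $\xi<\kappa$,
with $x_\xi\ne h_\zeta^{\pm1}(x_\eta)$ for all $\eta,\zeta<\xi$, and let
$R_\alpha=\{x_\xi:\xi<\kappa\}$. Each $h\in\mc H_\alpha$ sends fewer than $\kappa$
points of $R_\alpha$ to other points of $R_\alpha$. So for
$W\in\Ult_\kappa(\lambda)$ and $h\in\mc H_\alpha$,
\begin{equation}\tag{$\ddagger$}\label{eq:free}
\text{if $R_\alpha\in W$ and $R_\alpha\in h(W)$, then $h(W)=W$.}
\end{equation}
In particular, at most two of the ultrafilters $h(U),h(U')$, $h\in\mc H_\alpha$,
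contain $R_\alpha$. Passing to one of three disjoint subsets of size $\kappa$, we
may assume that none does. Let $f_\alpha:A_\alpha\to R_\alpha$ be any bijection.

Form a graph on $\Ult_\kappa(\lambda)$ by joining $W$ to its images under the
similarities and the maps $f_\alpha^{\pm1}$. Suppose that some path leads from $U$
to $U'$, and take a shortest one. Similarities fix $U$, so there is a largest
$\alpha$ for which the path uses $f_\alpha^{\pm1}$. No two consecutive steps are
similarities, so every ultrafilter on the path contains some $A_\beta$ with
$\beta\le\alpha$. Thus each similarity $\rho$ on the path can be replaced by some
$\id_{A_{\beta'}}\circ\rho\circ\id_{A_\beta}\in\mc H_\alpha$. Now all steps other
than $f_\alpha^{\pm1}$ belong to $\mc H_\alpha$. By the choice of $R_\alpha$, the
first of the steps $f_\alpha^{\pm1}$ is $f_\alpha$, and the last is
$f_\alpha^{-1}$. So some segment of the path has the form
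$f_\alpha^{-1}\circ h\circ f_\alpha$ with $h\in\mc H_\alpha$. By \eqref{eq:free} it
ends where it starts, contrary to minimality.

Let $c$ be the characteristic function of the component of $U$. The similarities
and the maps $f_\alpha$ are $c$-preserving, so $X\preceq Y$ for all
$X\in[\lambda]^\kappa$ and $Y\in[\kappa]^\kappa$. Since $y$ is not $c$-preserving,
Lemma \ref{lm:group} applies to $\Gamma_c$.
\end{proof}

\end{document}
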